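\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{setspace}
\usepackage{enumitem}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Efficient Equilibria of the\\ Combinatorial Multi-Round Ascending Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kasberger and Teytelboym showed that the Combinatorial Multi-Round Ascending Auction (CMRA) is efficient if bidders are truthful. We determine when it is efficient if they are strategic. Suppose that $n$ bidders with arbitrary caps compete for a divisible good, and that their marginal values may be anything between $a$ and $b$. An efficient ex-post equilibrium in proxy strategies exists if and only if all caps equal a common $\lambda$ and $b(n\lambda-1)\le a\lambda$. Whenever one exists, truthful bidding is one. We extend this characterization to indivisible lots and to several goods with proportional caps and prices. For arbitrary goods and type spaces, we give conditions under which a simple strategy is an efficient equilibrium. They cover cases with decreasing marginal values and unequal caps.
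\end{abstract}

\onehalfspacing
\section{Introduction}

Regulators who sell radio spectrum usually want the licenses to go to the operators who value them most. Since 2016, Denmark and Norway have pursued this goal with the \emph{Combinatorial Multi-Round Ascending Auction} (CMRA). As clock prices rise, each bidder names one package that she is willing to buy at those prices, her \emph{headline demand}. She may also place \emph{additional bids} on other packages, for which clock prices act as a ceiling. Bidding stops once revenue can be maximized without leaving any bidder out, and winners pay what they bid.

The theory of this format is due to \citet{KT}, henceforth KT. Their Theorem~1 says that a natural form of truthful bidding, called \emph{CMRA-truthful} bidding, produces an efficient allocation for all preferences. That theorem takes truthfulness as given. KT obtain an efficient \emph{equilibrium} for one divisible good when caps are equal and bidders have one-dimensional types with non-decreasing marginal values. With decreasing marginal values or unequal caps, the equilibria they construct are inefficient in general. It has therefore remained open whether strategic bidders can reach the efficient allocation, perhaps by some route other than truthful bidding.

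We answer this question for KT's solution concept, ex-post equilibrium in proxy strategies. Our first result (Theorem~\ref{thm:anchor}) constructs efficient equilibria. It allows any number of bidders, divisible or indivisible goods, multidimensional types, and any price adjustment rule. All bidders keep their headline demand at a common bundle, the \emph{anchor}, and bid their true losses from receiving less. If all bidders but one can be given the anchor, and the ceiling does not bind on the winning bids, then this is an efficient equilibrium. The construction includes KT's two-bidder truthful equilibrium. It also applies in cases where marginal values are decreasing, caps are unequal, or truthful bidding is not an equilibrium.

Our main result (Theorem~\ref{thm:main}) is an exact characterization. Consider one divisible good, any number $n$ of bidders, and any caps, and suppose that marginal values are known only to lie in an interval $[a,b]$. An efficient equilibrium exists if and only if the caps have a common value $\lambda$ and
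\[
b(n\lambda-1)\le a\lambda .
\]
The same condition is necessary and sufficient for CMRA-truthful bidding to be an equilibrium. Hence, when it holds, KT's efficiency theorem needs no behavioral assumption. When it fails, \emph{every} ex-post equilibrium in proxy strategies is inefficient for some types. We also find the exact condition for indivisible lots, and for several divisible goods when caps and clock prices are proportional across goods.

Finally, we return to KT's two-bidder model with one-dimensional types. For decreasing marginal values and equal caps, we characterize when truthful bidding is an equilibrium (Proposition~\ref{prop:truthful}). This qualifies KT's Proposition~2, according to which it never is. We also show that efficient equilibria can fail to exist in that model, whatever the caps (Proposition~\ref{prop:none}).

Our construction builds on familiar ideas. Bidding one's value less a constant goes back to \citet{BW}, and \citet{AM} relate such bids to the core and to Vickrey payoffs in an ascending package auction. A common, constant headline demand appears in KT's ``constant'' strategy, which has a single additional bid and is generally inefficient. The anchored strategy combines the two ideas. The use of proxy strategies follows \citet{AM} and \citet{LS}.

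Our negative results start from the principle that efficiency determines payments \citep{Holmstrom,MS}. \citet{ACPRW} show that sealed-bid multi-unit auctions are generally inefficient. \citet{GS} and \citet{dVSV} identify limits to reaching Vickrey payments with ascending prices. Those limits do not settle our question, since for one good with decreasing marginal values the ascending auction of \citet{Ausubel} does reach them. Closest in spirit is \citet{JK}, who show that the Combinatorial Clock Auction has no efficient equilibrium when uncertainty is large and bidders like to raise rivals' costs. Our bidders care only about their own payoffs.

Section~\ref{sec:example} works through an example, and Section~\ref{sec:model} sets out the model. Section~\ref{sec:efficiency} contains the two theorems, Section~\ref{sec:onedim} treats one-dimensional types, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} collects the proofs, and Appendix~\ref{app:goods} covers several goods.

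\section{Illustrative Example: Truthful vs.\ Anchored Bidding}\label{sec:example}

Two bidders compete for four identical lots, and neither may win more than three. Bidder A's marginal values are $(50,45,40)$ and bidder B's are $(36,30,6)$. It is efficient for A to win three lots and B one. The Vickrey payments are $36$ for A and $0$ for B.

Under truthful bidding, B lowers her headline demand to two lots at a clock price of $6$. She first bids on a single lot at a price of $15$, where her surplus from two lots has fallen to $36$. The auction then ends and A pays $45$. But B's highest bid at that point is only $36$. Had A stopped bidding at a price of $13$, her standing bid of $39$ would have kept the auction open and then won. So truthful bidding is not an equilibrium.

Suppose instead that B keeps demanding three lots. At clock price $p$ she bids $\min\{2p,3p-6\}$ on two lots and $3p-36$ on one, once these amounts are non-negative. The two bidders' highest bids now rise together. The auction ends at $p=12$ with the Vickrey outcome, and A can no longer gain by stopping early. This is anchored bidding.

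To see what can go wrong, let A's marginal values be $(50,45,6)$ and B's be $(36,36,36)$. Each bidder should win two lots, for which A should pay $36$ and B should pay $6$. The ceiling prevents A from bidding $36$ on two lots until the clock reaches $18$. Since revenue is to be $42$, B cannot still be demanding three lots at a price of $15$. But B does not know whom she faces. A rival with marginal values $(36,36,36)$ could exploit the lower demand, and buy either two lots for $15$ or three lots for at most $45$. Both are better than her Vickrey payoff of $36$. Theorem~\ref{thm:main} shows that this auction has an efficient equilibrium for all marginal values in $[a,b]$ exactly when $b\le 2a$.

\section{The Combinatorial Multi-Round Ascending Auction}\label{sec:model}

We use KT's model. There are $m\ge1$ goods with supply $\omega\in\mathbb R^m_+$, and the set of bidders is $N=\{1,\dots,n\}$ with $n\ge2$. Bidder $i$ may win any bundle in a compact set $X_i\subseteq\mathbb R^m_+$ that contains $0$. An allocation $x\in\prod_iX_i$ is feasible if $\sum_ix_i\le\omega$. The bidder's type is a continuous, monotone valuation $U_i$ with $U_i(0)=0$. Her payoff from winning $x_i$ and paying $t_i$ is $U_i(x_i)-t_i$. We write $W$ for the maximum of $\sum_iU_i(x_i)$ over feasible allocations, and $W_{-i}$ for the maximum when bidder $i$ is absent. Her \emph{Vickrey payoff} is $W-W_{-i}$.

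\paragraph{Clock.} Rounds form a continuum. The price vector $p$ starts at zero and rises continuously. The price adjustment rule may depend on the bids, but it does not stall: if everyone keeps demanding a bundle $h\ne0$, then $p\cdot h$ grows without bound. We label rounds by their prices.

\paragraph{Bids.} In round $p$, bidder $i$ names a headline demand $h_i(p)\in X_i$, which is a bid of $p\cdot h_i(p)$. She may also place an additional bid between $0$ and the \emph{ceiling} $p\cdot x_i$ on any $x_i\in X_i$. Bids cannot be withdrawn. Let $B_i(x_i;p)$ be the supremum of her bids on $x_i$ up to round $p$, with $B_i(x_i;p)=-\infty$ if there are none. We require $B_i(\cdot;p)$ to be upper semicontinuous, so that revenue has a maximum. Her \emph{top bid} is $M_i(p)=\max_{x_i}B_i(x_i;p)$.

\paragraph{Closing rule.} A feasible allocation $x$ is \emph{closing} in round $p$ if $B_i(x_i;p)\ge0$ for all $i$ and
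\[
\sum_{i\in N}B_i(x_i;p)\ge\sum_{i\in I}B_i(y_i;p)\qquad\text{for all feasible $y$ and all $I\subseteq N$.}
\]
A round is closing if it has a closing allocation. Equivalently, some feasible choice of one bid from every bidder raises at least as much as any feasible choice that omits a bidder. The auction ends in the first closing round. A fixed but arbitrary rule selects a closing allocation $x$, and bidder $i$ pays $B_i(x_i;p)$. If no round is closing, all payoffs are zero.\footnote{With a continuum of rounds, there may be closing rounds but no first one. Payoffs are then taken to be any limit of the payoffs from closing allocations along rounds that decrease to the infimum. Our bounds on deviation payoffs hold for every such limit.}

\paragraph{Truthful bidding.} Let $V_i(p)=\max_{x_i}U_i(x_i)-p\cdot x_i$. A \emph{CMRA-truthful} bidder demands a maximizer, and bids $U_i(x_i)-V_i(p)$ on every bundle for which this amount is non-negative.

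\paragraph{Activity rule.} A bidder \emph{drops out} in round $p$ if in all later rounds she demands $0$ and places no additional bids. We need the activity rule to permit only three things: bidding CMRA-truthfully, demanding one fixed bundle from the first round on while placing additional bids on smaller ones, and dropping out. KT specify the rule for one good, and it permits all three. It restricts bids on quantities that the bidder has stopped demanding, and for a bidder who drops out at price $p$ the new restriction is $B_i(x_i;\cdot)\le px_i$, which the ceiling already ensures.

\paragraph{Strategies and equilibrium.} A \emph{proxy strategy} is a pure strategy in which bids depend only on the bidder's type and the clock prices. An \emph{equilibrium} is a profile of proxy strategies from which no bidder can profitably deviate at any type profile. It is \emph{efficient} if at every type profile the auction ends with an allocation that attains $W$. As KT report, bidders in the 2016 Danish auction observed nothing but the clock price, so they could condition on nothing else.

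\section{Efficiency under strategic bidding}\label{sec:efficiency}

\subsection{An efficient equilibrium}

Call a bundle $h\ne0$ an \emph{anchor} if it belongs to every $X_i$ and $(n-1)h\le\omega$. With two bidders, any non-empty bundle that each of them could win is an anchor. Under the \emph{anchored strategy}, bidder $i$ demands $h$ and bids
\begin{equation}\label{eq:anchored}
\min\bigl\{\,p\cdot x_i,\;\; p\cdot h-[U_i(h)-U_i(x_i)]\,\bigr\}
\end{equation}
on each $x_i\le h$ for which this amount is non-negative. She drops out when $p\cdot h$ reaches $U_i(h)$. In particular, she never bids more than her value. Let
\[
L=\sum_{i\in N}U_i(h)-W
\]
be the value that is lost because not everyone can have the anchor.

\begin{theorem}\label{thm:anchor}
Fix any type spaces, any price adjustment rule, and an anchor $h$. Suppose that every type profile has an efficient allocation $x^\star$ such that, for all $i$, $x_i^\star\le h$ and
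\begin{equation}\label{eq:clock}
p^\star\cdot(h-x_i^\star)\le U_i(h)-U_i(x_i^\star),
\end{equation}
where $p^\star$ is the first price vector with $p^\star\cdot h=L$ under anchored bidding. Then anchored bidding is an efficient equilibrium. The auction ends at $p^\star$, and bidder $i$'s payoff is $W-\sum_{j\ne i}U_j(h)$.
\end{theorem}

Under anchored bidding, the auctioneer can raise $(n-1)\,p\cdot h$ by leaving out a bidder, and it does not matter which one. The auction stops when the efficient allocation first matches this amount. At that moment every bidder is paying just enough to avoid being left out, so nobody can pay less. Condition~\eqref{eq:clock} ensures that these payments respect the ceiling. With one good it is explicit, because $p^\star=L/h$.

For instance, take two bidders with non-decreasing marginal values for one divisible good and a common cap $h>1/2$. It is efficient to give $h$ to one bidder and $1-h$ to the other. For the latter, \eqref{eq:clock} reads $(2h-1)L/h\le L$, which always holds. Moreover, $V_i(p)=\max\{U_i(h)-ph,0\}$, so anchored bids are truthful. This recovers KT's Theorem~2(i). Example~\ref{ex:quadratic} below applies the theorem to decreasing marginal values and unequal caps.

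\begin{remark}\label{rem:ceiling}\emph{Suppose that the ceiling on additional bids is removed, and that bidders use the second term in \eqref{eq:anchored}. Then the proof of Theorem~\ref{thm:anchor} does not need \eqref{eq:clock}. For two bidders who face the same cap on each good, the modified auction has an efficient equilibrium for all preferences.}
\end{remark}

\subsection{When efficient equilibria exist}

Now let there be one good in unit supply. It is either sold in $1/\delta$ lots of size $\delta$, or it is divisible, in which case we set $\delta=0$. Bidder $i$ may win any quantity up to her cap $\lambda_i\in(0,1]$. With lots, all quantities and caps are multiples of $\delta$. We assume that the good is scarce, so that the \emph{excess demand}
\[
E=\sum_{i\in N}\lambda_i-1
\]
is positive. Fix $0\le a<b$. Each bidder's type space consists of all valuations with marginal values in $[a,b]$, that is,
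\[
a(y-x)\le U_i(y)-U_i(x)\le b(y-x)\qquad\text{whenever }x\le y .
\]

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There exists an efficient equilibrium.
\item CMRA-truthful bidding is an equilibrium.
\item All caps equal a common $\lambda$, and either $\lambda=\delta$ or
\begin{equation}\label{eq:main}
b(E-\delta)\le a(\lambda-\delta).
\end{equation}
\end{enumerate}
The equivalence remains true if the type spaces are restricted to concave valuations.
\end{theorem}

When $\lambda=\delta$, each bidder can win a single lot and the CMRA is an English auction. When \eqref{eq:main} holds, truthful bidding ends the auction before anybody wants to lower her headline demand. It is then anchored bidding with $h=\lambda$.

The harder part is to show that no other strategies succeed when (iii) fails. Any efficient equilibrium must produce Vickrey payments, and there are three obstacles to doing so.

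The first arises when caps are loose, in the sense that $E>\min_i\lambda_i$. Different bidders' payments can then depend on different pieces of private information. Given a bidder's type and the quantity she wins, however, her payment can depend only on the final clock price, and it must rise with that price. One price cannot order both bidders' payments correctly.

The second arises when caps are tight but unequal. For the winners' payments to be immune to stopping early, all top bids must be equal at the end. A bidder with a larger cap must therefore lower her headline demand. In doing so she offers some units to a rival at the clock price, which is less than their Vickrey price.

The third is the ceiling, as in Section~\ref{sec:example}. If \eqref{eq:main} fails, some bidder's Vickrey payment per unit is so high that the clock must run past the point at which her rivals can keep demanding their caps. Their lower demand can again be exploited.

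Theorem~\ref{thm:main} gives the designer a precise target. For a divisible good, the loosest cap that supports an efficient equilibrium is $b/(nb-a)$. With lots and no restriction on marginal values beyond monotonicity, an efficient equilibrium exists exactly when caps are equal and either the cap or the excess demand is one lot.

\begin{example}[Seven lots and three bidders]
According to KT, the 2016 Danish auction offered seven lots to three bidders, each capped at four. Excess demand was five lots, so \eqref{eq:main} reads $4b\le3a$. This auction has no efficient equilibrium, however narrow the interval $[a,b]$. With a cap of three lots, truthful bidding would be an equilibrium if and only if $b\le2a$. \hspace*{\fill}$\blacktriangleleft$
\end{example}

\section{Outcomes with one-dimensional types}\label{sec:onedim}

KT's strategic analysis uses smaller type spaces. Two bidders compete for one divisible good, with caps $1>\lambda_1\ge\lambda_2>1/2$. Bidder $i$'s valuation is $U(\cdot;\theta_i)$, where $U$ is twice continuously differentiable and $\theta_i$ ranges over a non-degenerate compact interval. The marginal value $u_i(x)=u(x;\theta_i)$ is positive and strictly increasing in $\theta_i$. Marginal values are called \emph{decreasing} if $u_i'<0$ and $u_i(\lambda_i)<u_j(1-\lambda_i)$ for $j\ne i$ at all type profiles.

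\subsection{Truthtelling with decreasing marginal values}

\begin{proposition}\label{prop:truthful}
Let marginal values be decreasing and let $\lambda_1=\lambda_2=\lambda$. CMRA-truthful bidding is an equilibrium if and only if, at every type profile,
\[
U_1(\lambda)+U_2(\lambda)-W\le\lambda\min\{u_1(\lambda),u_2(\lambda)\}.
\]
\end{proposition}

\begin{remark}\emph{KT's Proposition~2 states that CMRA-truthful bidding is not an equilibrium when marginal values are decreasing. Their deviation is profitable if the two top bids differ in the final round. But the top bids coincide if the auction ends while both bidders still demand the cap. For example, let $u(x;\theta)=\theta-x$, $\theta\in[10,10.1]$, and $\lambda=0.6$. The left-hand side above is at most $2.02$ and the right-hand side is at least $5.64$, so truthful bidding is an equilibrium.}
\end{remark}

With one-dimensional types, anchored bidding can succeed where truthful bidding fails.

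\begin{example}[Quadratic utility]\label{ex:quadratic}
Let $u(x;\theta)=\theta-x$ with $\theta\ge1$, as in KT's Example~1. Take any caps and any $h$ with
\[
1/2<h\le\min\{\lambda_2,\;2\sqrt6-4\},\qquad\text{where }2\sqrt6-4\approx0.899 .
\]
Suppose that $|\theta_1-\theta_2|\le2h-1$ at all profiles, so that $x_i^\star=(1+\theta_i-\theta_j)/2\le h$. Then bidding anchored at $h$ is an efficient equilibrium.

To verify \eqref{eq:clock}, put $e=2h-1$ and $z=h-x_i^\star$, and let $\mu\ge1-h+z$ be the common marginal value at $x^\star$. We have $U_i(h)-U_i(x_i^\star)=z(\mu-z/2)$ and $L=\mu e-[z^2+(e-z)^2]/2$. It suffices that $L\le h(\mu-z/2)$, that is, $2\mu(1-h)-hz+z^2+(e-z)^2\ge0$. By the bound on $\mu$, this follows from
\[
2z^2+(4-7h)z+6h^2-8h+3\ge0 .
\]
The discriminant is $h^2+8h-8$, which is non-positive for $h\le2\sqrt6-4$.

Now let both caps equal $h$ and let types range over $[1,\bar\theta]$ with $\bar\theta<2h$. As $\bar\theta\to2h$, the inequality in Proposition~\ref{prop:truthful} at the profile $(1,\bar\theta)$ becomes $h-1/2\le h(1-h)$. Thus, for $1/\sqrt2<h\le2\sqrt6-4$ and $\bar\theta$ near $2h$, anchored bidding is an efficient equilibrium and truthful bidding is not an equilibrium. \hspace*{\fill}$\blacktriangleleft$
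\end{example}

\subsection{No efficient equilibrium}

One might hope that with one-dimensional types some strategy always works. This is not so, whether the caps are equal or not.

\begin{proposition}\label{prop:none}
\begin{enumerate}[label=(\roman*)]
\item Let $\lambda_1>\lambda_2$ and $U(x;\theta)=\theta x$, and let the two type intervals have a common interior point. There is no efficient equilibrium.
\item For every common cap $\lambda\in(1/2,1)$, there are a function $U$ with decreasing marginal values and a common type interval for which there is no efficient equilibrium.
\end{enumerate}
\end{proposition}

KT's Theorem~2(ii) shows that, with non-decreasing marginal values, any asymmetry in the caps destroys the truthful equilibrium. Part~(i) shows that with linear utility it destroys all efficient equilibria.

\section{Conclusion}\label{sec:conclusion}

We have determined when the efficiency of the CMRA survives strategic bidding, if all that is known about marginal values is a range. Caps must be equal, and excess demand must be small relative to the cap. Decreasing marginal values are not in themselves an obstacle. The ceiling on additional bids is one, and for two bidders with equal caps its removal restores an efficient equilibrium for all preferences.

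Some questions remain. For a given one-dimensional family of valuations, we have a sufficient condition for an efficient equilibrium and counterexamples, but no exact condition. With several goods, our characterization covers only proportional caps and prices. Lastly, our negative results concern ex-post equilibria in proxy strategies. They leave open what can be achieved in Bayesian equilibrium, or when bidders receive feedback about each other's bids.

\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}
\renewcommand{\thelemma}{\Alph{section}.\arabic{lemma}}

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proofs of Section~\ref{sec:efficiency}}

\begin{lemma}\label{lem:bound}
Let $h$ be an anchor. Suppose that, in every round, every bidder $j\ne i$ has $B_j(h;p)\ge0$ and
\[
B_j(x_j;p)-B_j(h;p)\le U_j(x_j)-U_j(h)\qquad\text{for all }x_j\in X_j .
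\]
Then no strategy gives bidder $i$ more than $W-\sum_{j\ne i}U_j(h)$.
\end{lemma}

\begin{proof}
A closing allocation $x$ raises at least as much as giving $h$ to every $j\ne i$. Hence
\[
B_i(x_i;p)\ge\sum_{j\ne i}[B_j(h;p)-B_j(x_j;p)]\ge\sum_{j\ne i}[U_j(h)-U_j(x_j)],
\]
and so $U_i(x_i)-B_i(x_i;p)\le W-\sum_{j\ne i}U_j(h)$. This bound is non-negative because $h$ is an anchor, so it also holds if no round is closing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchor}]
Let everyone use the anchored strategy. Since $W\ge\sum_{j\ne i}U_j(h)$, we have $L\le U_i(h)$ for all $i$. So everyone demands $h$ in all rounds up to $p^\star$. Consider such a round and write $r=p\cdot h\le L$. Every top bid equals $r$, so the most that can be raised by omitting a bidder is $(n-1)r$. By \eqref{eq:anchored}, an allocation $x$ with a bid from everyone raises at most
\[
nr-\sum_{i\in N}[U_i(h)-U_i(x_i)]\le nr-L .
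\]
Thus no round with $r<L$ is closing. Moreover, if $x$ is closing when $r=L$, then $x$ is efficient and each bidder $i$ pays exactly $L-[U_i(h)-U_i(x_i)]$. Her payoff is then $U_i(h)-L=W-\sum_{j\ne i}U_j(h)$.

In round $p^\star$, the amount $L-[U_i(h)-U_i(x_i^\star)]$ equals $\sum_{j\ne i}[U_j(h)-U_j(x_j^\star)]\ge0$, and by \eqref{eq:clock} it is at most $p^\star\cdot x_i^\star$. It is therefore $i$'s bid on $x_i^\star$. These bids sum to $(n-1)L$, so round $p^\star$ is closing.

Finally, along any price path an anchored bidder $j$ has $B_j(h;p)=\min\{p\cdot h,U_j(h)\}$, and none of her bids on a bundle $x_j$ exceeds $B_j(h;p)-U_j(h)+U_j(x_j)$. By Lemma~\ref{lem:bound}, no deviation is profitable.
\end{proof}

We now prepare for Theorem~\ref{thm:main}. Label the bidders so that $\lambda_1\ge\dots\ge\lambda_n$. Call a valuation \emph{simple} if it is concave and piecewise linear, with kinks at feasible quantities and slopes in the open interval $(a,b)$. By \emph{type $\beta$} we mean the valuation $U(x)=\beta x$. All our necessity arguments use only simple valuations.

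We use the envelope theorem in the following form \citep[Theorem~2]{MS}. Let $F(\tau)=\max_\xi f(\xi,\tau)$ on an interval, where $f$ is differentiable in $\tau$ with a uniformly bounded derivative. Then $F(\tau')-F(\tau)=\int_\tau^{\tau'}f_\tau(\xi(s),s)\,ds$ for any selection $\xi(\cdot)$ of maximizers. The first step of the next proof is the argument of \citet{Holmstrom}.

\begin{lemma}\label{lem:vickrey}
In an efficient equilibrium, each bidder receives her Vickrey payoff at every profile of simple valuations. Hence she pays $t_i=W_{-i}-\sum_{j\ne i}U_j(x_j)$.
\end{lemma}

\begin{proof}
Fix the rivals' types, and let $\pi_i$ be $i$'s equilibrium payoff. Let her valuation move along the segment $(1-\tau)U+\tau U'$ between two simple valuations, and let $x_i(\tau)$ be the quantity she wins. The payoff $\pi_i$ is a maximum over the types she could imitate, and $W$ is a maximum over allocations. The equilibrium outcome attains both. By the envelope theorem, both change by $\int_0^1[U'(x_i(\tau))-U(x_i(\tau))]\,d\tau$ along the segment. So $\pi_i-W$ is the same for all her simple valuations.

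It remains to find one valuation at which $\pi_i=W-W_{-i}$. Take a type $\alpha>a$ that is below all slopes of her rivals. Efficiency gives her $q=\max\{\lambda_i-E,0\}$, and $W-W_{-i}=\alpha q$. Payments are non-negative, so $\pi_i\le\alpha q$. If $q=0$, she pays nothing and equality holds. If $q>0$, she can demand $q$ in round $0$ and place no other bid. All headline demands then fit and all bids are zero, so she wins $q$ for free. Thus $\pi_i=\alpha q$.
\end{proof}

The next lemma shows how a lowered headline demand can be exploited. It does not involve valuations.

\begin{lemma}\label{lem:exploit}
Let $E\le\lambda_n$ and $p>0$. Fix the bids of bidders $1,\dots,n-1$. Suppose that $M_j(p)\le p\lambda_n$ for all $j<n$, and that $h_j(p)<\lambda_j$ for some $j<n$. Then there are a bidder $j<n$ with $d=\lambda_j-h_j(p)>0$ and a strategy for bidder $n$ with the following properties. Round $p$ is closing, and every closing allocation up to round $p$ gives bidder $n$ either $\lambda_n$ for at most $p\lambda_n$ or, if $d<E$, the quantity $\lambda_n-E+d$ for at most $pd$.
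\end{lemma}

\begin{proof}
Choose $j<n$ with the smallest top bid and with $h_j(p)<\lambda_j$. This is possible. If the smallest top bid is below $p\lambda_n$, then its owner has $ph_j(p)<p\lambda_n\le p\lambda_j$. Otherwise all these top bids are equal.

Let bidder $n$ demand $\lambda_n$ up to round $p$ and then drop out. If $d<E$, she also places one additional bid in round $p$, of $P=p(\lambda_n-h_j(p))$ on $y=\lambda_n-E+d$. This bid is allowed: $P\ge0$ since $ph_j(p)\le M_j(p)\le p\lambda_n$, and $P\le pd\le py$. If $d\ge E$, let $y=\lambda_n$. Her headline bid on $y$ is then at least $p(\lambda_n-h_j(p))$.

In round $p$, accept her bid on $y$, the headline demand of $j$, and the top bids of everyone else. This is feasible, and it raises at least $p\lambda_n+\sum_{l\ne j,n}M_l(p)=\sum_{l\ne j}M_l(p)$. Since $j$ has the smallest of all $n$ top bids, omitting a bidder cannot raise more. So round $p$ is closing. Up to round $p$, bidder $n$ has placed only the bids described in the statement.
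\end{proof}

\begin{lemma}\label{lem:hold}
Let $E\le\lambda_n$, $\beta\in(a,b)$, and $0<p<\beta E/\lambda_n$. Suppose that, in an efficient equilibrium, type $\beta$ of every bidder $j<n$ has $M_j(p)\le p\lambda_n$. Then type $\beta$ of every bidder $j<n$ has $h_j(p)=\lambda_j$.
\end{lemma}

\begin{proof}
Let all $n$ bidders have type $\beta$. By Lemma~\ref{lem:vickrey}, bidder $n$'s payoff is $\beta(\lambda_n-E)$. If the conclusion fails, the deviation in Lemma~\ref{lem:exploit} raises her payoff by at least $\min\{\beta E-p\lambda_n,(\beta-p)d\}$. This is positive because $p<\beta E/\lambda_n\le\beta$.
\end{proof}

The following three lemmas correspond to the three obstacles described in the text.

\begin{lemma}\label{lem:loose}
If $E>\lambda_n$ and $\lambda_1>\delta$, there is no efficient equilibrium.
\end{lemma}

\begin{proof}
Since $\sum_{j<n}\lambda_j=1+E-\lambda_n>1$, we have $n\ge3$. Choose $0<\varepsilon\le\min\{\lambda_1/2,\lambda_n,E-\lambda_n\}$, taking $\varepsilon=\delta$ in the case of lots. There is an allocation $x$ of the whole supply with
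\[
x_n=\varepsilon,\qquad\varepsilon\le x_1\le\lambda_1-\varepsilon,\qquad x_2\le\lambda_2-\varepsilon .
\]
Indeed, these constraints and the caps allow every total from $2\varepsilon\le1$ to $1+E-\lambda_n-\varepsilon\ge1$.

Fix $a<\alpha<\gamma<\gamma'<\beta<b$. For $c\in(\gamma',\beta)$ and $g\in\{\gamma,\gamma'\}$, define a type profile as follows. Each bidder $j$ has marginal value $\beta$ up to $x_j$ and $\alpha$ beyond $x_j$, with two exceptions. Bidder~1 has marginal value $c$ on $[x_1,x_1+\varepsilon]$, and bidder~2 has marginal value $g$ on $[x_2,x_2+\varepsilon]$. At each of these profiles, $x$ is the only efficient allocation.

Suppose that there is an efficient equilibrium. If bidder $n$ were absent, her quantity would go to bidder~1. If bidder~1 were absent, $\varepsilon$ of her quantity would go to bidder~2, and any further quantity that could be reassigned would be worth $\alpha$ per unit. By Lemma~\ref{lem:vickrey},
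\[
t_n=\varepsilon c\qquad\text{and}\qquad t_1=\varepsilon g+\kappa,
\]
where $\kappa$ depends on neither $c$ nor $g$.

Let $T(c,g)$ be the final clock price. A given type's bid on a given quantity is non-decreasing in the clock price. Bidder~1 has the same type at $(c,\gamma)$ and $(c,\gamma')$ and pays more at the latter, so $T(c,\gamma)<T(c,\gamma')$. Bidder $n$ has the same type at all these profiles, so $c<c'$ implies $T(c,\gamma')<T(c',\gamma)$. The intervals $(T(c,\gamma),T(c,\gamma'))$ are therefore non-empty and pairwise disjoint. There are uncountably many of them and each contains a rational number, a contradiction.\footnote{This last step is the argument by which \citet{Debreu} shows that lexicographic preferences have no utility representation.}
\end{proof}

\begin{lemma}\label{lem:unequal}
If $E\le\lambda_n<\lambda_1$, there is no efficient equilibrium.
\end{lemma}

\begin{proof}
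Suppose that there is one. Take $a<\alpha<\beta<b$, and let bidder $n$ have type $\alpha$ and all others type $\beta$. By Lemma~\ref{lem:vickrey}, each $j<n$ wins $\lambda_j$ and pays $\alpha E$, while bidder $n$ wins $\lambda_n-E$ and pays nothing. Let $T$ be the final clock price. The winning bid of $j<n$ could feasibly be replaced by her top bid, so $M_j(T)=\alpha E$.

We first show that $T\lambda_n\ge\alpha E$. If not, choose $P\in(T\lambda_n,\alpha E)$. The ceiling gives $\alpha E\le T\lambda_1$, so $P/\lambda_1<T$. Let bidder~1 deviate by demanding $\lambda_1$, placing no additional bids, and dropping out at price $P/\lambda_1$. In round $T$, the original allocation raises $P+(n-2)\alpha E$. Since $M_n(T)\le T\lambda_n<P$, this is the sum of the $n-1$ largest top bids. So round $T$ is closing.

Bidder~1 bids on $0$ only after dropping out. In any such round $p\le T$, an allocation that gives her $0$ raises at most $p\lambda_n+\sum_{1<j<n}M_j(p)$. Omitting bidder $n$ raises $P+\sum_{1<j<n}M_j(p)$, which is more, and is feasible because $E\le\lambda_n$. Hence every closing allocation up to round $T$ gives bidder~1 the quantity $\lambda_1$ for at most $P<\alpha E$. The deviation is profitable, a contradiction.

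Now let $p=\alpha E/\lambda_n$. We have shown that $p\le T$, so $M_j(p)\le\alpha E=p\lambda_n$ for all $j<n$. Lemma~\ref{lem:hold} gives $h_1(p)=\lambda_1$. But then $M_1(p)\ge p\lambda_1>p\lambda_n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ceiling}
If all caps equal $\lambda\ge E$ and \eqref{eq:main} fails, there is no efficient equilibrium.
\end{lemma}

\begin{proof}
Since \eqref{eq:main} fails, $E>\delta$, and there is a feasible quantity $z\in(0,E)$ with $b(E-z)>a(\lambda-z)$. Take $z=\delta$ in the case of lots, and $z$ small otherwise. Choose $a<\alpha<\beta<\gamma<b$ such that
\[
\bar p:=\frac{\beta(E-z)}{\lambda-z}>\alpha .
\]
Let bidder $n$ have marginal value $\gamma$ up to $\lambda-z$ and $\alpha$ beyond, and let all others have type $\beta$. In every efficient allocation, bidder $n$ falls short of her cap by $z$, and the others fall short of theirs by $E-z$ in total. With the anchor $\lambda$, the loss is thus
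\[
L=\alpha z+\beta(E-z)<\bar pz+\bar p(\lambda-z)=\bar p\lambda .
\]

Suppose that there is an efficient equilibrium. Since $W_{-i}=\sum_{j\ne i}U_j(\lambda)$, Lemma~\ref{lem:vickrey} gives $t_i=L-[U_i(\lambda)-U_i(x_i)]$. Revenue is therefore $(n-1)L$, and bidder $n$ pays $\beta(E-z)$ for $\lambda-z$. By the ceiling, the final clock price is at least $\bar p$.

Choose $p\in(L/\lambda,\bar p)$. As $E\le\lambda$, we have $p<\bar p\le\beta E/\lambda$. The ceiling gives $M_j(p)\le p\lambda$, so by Lemma~\ref{lem:hold} every $j<n$ demands $\lambda$ in round $p$. These bids still stand in the final round. They are jointly feasible and raise $(n-1)p\lambda>(n-1)L$, which contradicts the closing rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(i) implies (iii).} If $\lambda_1=\delta$, then all caps equal $\delta$. Otherwise Lemma~\ref{lem:loose} gives $E\le\lambda_n$, Lemma~\ref{lem:unequal} shows that the caps are equal, and Lemma~\ref{lem:ceiling} gives \eqref{eq:main}. Only concave valuations have been used.

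\emph{(ii) implies (i).} This is KT's Theorem~1, and we recall the argument. Under truthful bidding, $x$ is closing in round $p$ if and only if $U_i(x_i)\ge V_i(p)$ for all $i$ and
\[
\sum_{i\in N}[U_i(x_i)-V_i(p)]\ge\sum_{i\in N}\max\{U_i(y_i)-V_i(p),0\}\qquad\text{for all feasible }y .
\]
Such an $x$ is efficient. The set of closing rounds is closed, by continuity and compactness. It contains $p=b$, where all $V_i$ vanish. So a first closing round exists.

\emph{(iii) implies (ii).} Suppose first that \eqref{eq:main} holds. Since $a<b$, we have $E\le\lambda$, so $\lambda$ is an anchor. For the same reason, $b(E-z)\le a(\lambda-z)$ for all $z\ge\delta$. Write $C_i(z)=U_i(\lambda)-U_i(\lambda-z)\ge az$. We claim that, for every $i$ and every feasible $z\in(0,\lambda]$,
\begin{equation}\label{eq:loss}
L\le\lambda\,C_i(z)/z .
\end{equation}
If $z\ge E$, it is feasible for $i$ alone to give up $z$, so $L\le C_i(z)$. If $z<E$, let $i$ give up $z$ and let one rival give up $E-z$. Then
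\[
L\le C_i(z)+b(E-z)\le C_i(z)+a(\lambda-z)\le\lambda\,C_i(z)/z .
\]
This proves \eqref{eq:loss}. It follows that $pz\le C_i(z)$ for all feasible $z$ and all $p\le p^\star=L/\lambda$. Hence \eqref{eq:clock} holds, and $V_i(p)=U_i(\lambda)-p\lambda$ for $p\le p^\star$. Truthful and anchored bid functions thus coincide up to round $p^\star$. By Theorem~\ref{thm:anchor}, truthful bidding gives bidder $i$ the payoff $W-\sum_{j\ne i}U_j(\lambda)$. Truthful rivals satisfy the hypothesis of Lemma~\ref{lem:bound} with $h=\lambda$ in all rounds, so she cannot do better.

Suppose next that $\lambda=\delta$, and let $K=1/\delta<n$ be the number of lots. A truthful bidder $j$ with value $v_j=U_j(\delta)$ bids $\min\{p\delta,v_j\}$ on a lot, and she bids on $0$ once $p\delta\ge v_j$. The auction therefore ends when $p\delta$ reaches the $(K+1)$th highest value. Bidder $i$'s payoff is $\max\{v_i-v,0\}$, where $v$ is the $K$th highest value among her rivals. If she deviates and wins a lot, then some rival $j$ with $v_j\ge v$ wins nothing. This rival has bid on $0$, and hence has bid $v_j$ on a lot. The closing rule then requires $i$ to pay at least $v$. So no deviation is profitable.
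\end{proof}

\subsection{Proofs of Section~\ref{sec:onedim}}

\begin{proof}[Proof of Proposition~\ref{prop:truthful}]
Use the anchor $\lambda$, so that $L=U_1(\lambda)+U_2(\lambda)-W$. If the inequality holds, then $\lambda$ is each bidder's truthful demand at all prices up to $L/\lambda$. So \eqref{eq:loss} holds, and truthful bidding is an equilibrium by the argument that follows \eqref{eq:loss}.

Suppose that the inequality fails. By continuity, it fails at a profile with distinct types, say $\theta_i>\theta_j$. Under truthful bidding, $M_k(p)=U_k(\lambda)-V_k(p)=\int_0^ph_k(s)\,ds$ for $k=1,2$. An allocation with bids from both bidders raises at most $M_1(p)+M_2(p)-L$. If both top bids are at least $L$, then both bidders bid on the efficient allocation, and it raises exactly this amount. So round $p$ is closing if and only if both top bids are at least $L$.

Since $h_i\ge h_j$, the auction ends at the first price $T$ with $M_j(T)=L$. Here $T\ge L/\lambda>u_j(\lambda)$. At prices between $u_j(\lambda)$ and $u_i(\lambda)$ we have $h_i=\lambda>h_j$, so $M_i(T)>L$. Choose $p'<T$ with $L<M_i(p')<M_i(T)$, and let $i$ bid truthfully until $p'$ and then drop out.

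No round up to $p'$ is closing. Round $T$ is closing, because the efficient allocation raises $M_i(p')$, which is the larger of the two top bids. In the rounds in $(p',T]$, an allocation that gives $i$ nothing raises at most $M_j(T)=L<M_i(p')$, so it is not closing. All her other bids leave her the payoff $V_i(p')>V_i(T)$. The deviation is therefore profitable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:none}]
(i) Let $(a,b)$ be an interval contained in both type intervals. We have $E=\lambda_1+\lambda_2-1<\lambda_2<\lambda_1$. Lemmas~\ref{lem:hold} and~\ref{lem:unequal} use only linear valuations with slopes in $(a,b)$. The proof of Lemma~\ref{lem:vickrey} applies unchanged to this class, which is convex and contains the low type used there. So Lemma~\ref{lem:unequal} gives the result.

(ii) Here $E=2\lambda-1$. Let $\theta\in[1-\lambda,\lambda]$ and $\varphi(t)=1/(1+e^{-t})$. For $\eta>0$, define
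\[
u(x;\theta)=\eta(1-x)+\varphi\bigl((\theta-x)/\eta^2\bigr).
\]
This function is smooth and positive, strictly increasing in $\theta$, and has a negative derivative in $x$. Also $u(\lambda;\theta_i)\le\eta(1-\lambda)+1/2<\eta\lambda+1/2\le u(1-\lambda;\theta_j)$. So marginal values are decreasing in the required sense.

Suppose that an efficient equilibrium exists along a sequence $\eta\to0$. Uniformly in quantities and types, $U(x;\theta)\to\min\{x,\theta\}$ and $W\to\min\{1,\theta_1+\theta_2\}$. As in Lemma~\ref{lem:vickrey}, the envelope theorem shows that $\pi_i-W$ does not depend on $\theta_i$. The lowest type can win $1-\lambda$ for free and never pays a negative amount. Her payoff thus lies between $U(1-\lambda;1-\lambda)$ and $U(\lambda;1-\lambda)$, and both tend to $1-\lambda$. It follows that
\begin{equation}\label{eq:limit}
\pi_i(\theta_1,\theta_2)\to\min\{1,\theta_1+\theta_2\}-\theta_j .
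\end{equation}

Consider the profile $(\theta_1,\theta_2)=(1/2,\lambda)$. Bidder~1 is the weaker one, so $x_1^\star\le1/2$. For fixed $x\in[1-\lambda,1/2)$ and small $\eta$,
\[
u(x;1/2)-u(1-x;\lambda)\ge\eta(1-2x)-e^{-(1/2-x)/\eta^2}>0 .
\]
Hence $x_1^\star\to1/2$. By \eqref{eq:limit}, $t_1\to\lambda-1/2=E/2$ and $t_2\to0$. The final clock price is at least $t_1/x_1^\star$, which tends to $E$.

Fix $p$ with $E/(2\lambda)<p<E$. For small $\eta$, round $p$ is reached, so $ph_2(p)\le t_1+t_2\to E/2$. Since $E/(2p)<\lambda$, there is a $d_0>0$ such that type $\lambda$ of bidder~2 has $\lambda-h_2(p)\ge d_0$ for all small $\eta$.

Now let both bidders have type $\lambda$. By \eqref{eq:limit}, bidder~1's payoff tends to $1-\lambda$. The caps are equal, so Lemma~\ref{lem:exploit} applies with bidder~1 as the deviator. It gives her at least
\[
1-\lambda+\min\{E-p\lambda,\;(1-p)d_0\}-o(1).
\]
The minimum is positive because $p<E<1$. The deviation is thus profitable for small $\eta$, a contradiction.
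\end{proof}

\section{More than one good}\label{app:goods}

Let there be $m$ divisible goods, each in unit supply. Bidder $i$ may win at most the share $\lambda_i\in(0,1]$ of each good, and $E=\sum_i\lambda_i-1>0$. Fix vectors $a$ and $b$ with $0\le a_k<b_k$ for all $k$. Each type space consists of all valuations with
\[
a\cdot(y-x)\le U_i(y)-U_i(x)\le b\cdot(y-x)\qquad\text{whenever }x\le y,
\]
so goods may be substitutes or complements. Clock prices rise in proportion to $b$: in round $s\ge0$ they equal $sb$.

\begin{theorem}
The following statements are equivalent: (i) there exists an efficient equilibrium; (ii) CMRA-truthful bidding is an equilibrium; (iii) all caps equal a common $\lambda$, and $b_kE\le a_k\lambda$ for every good $k$.
\end{theorem}

\begin{proof}
Normalize $\sum_kb_k=1$ and write $\mathbf 1=(1,\dots,1)$. Bidder $i$'s largest bundle $\lambda_i\mathbf 1$ then costs $s\lambda_i$ in round $s$, as it does with one good. That (ii) implies (i) is proved as before.

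Assume (iii). Then $E<\lambda$, so $\lambda\mathbf 1$ is an anchor. One bidder can give up $E$ of every good, so $L\le E$. In rounds $s\le L/\lambda$, the price of good $k$ is thus at most $b_kE/\lambda\le a_k$. Hence the anchor is a truthful demand in these rounds and \eqref{eq:clock} holds. Theorem~\ref{thm:anchor} and Lemma~\ref{lem:bound} give (ii), as in the proof of Theorem~\ref{thm:main}.

Assume (i). Call a valuation simple if it is a sum over goods of simple one-good valuations. Let $\rho=\max_ka_k/b_k$, and for $\beta\in(\rho,1)$ let type $\beta$ be $U(x)=\beta\,b\cdot x$. At simple profiles, efficient allocations and Vickrey payments are computed good by good. We go through the lemmas of Appendix~\ref{app:proofs} in turn.

\emph{Lemma~\ref{lem:vickrey}.} The proof is the same. The low type is linear, with a slope in each good that is below all the rivals' slopes. It wins $\max\{\lambda_i-E,0\}\mathbf 1$.

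\emph{Lemmas~\ref{lem:exploit} and~\ref{lem:hold}.} Let $E\le\lambda_n$ and $0<s<\beta E/\lambda_n$, and let all bidders have type $\beta$. Suppose that $M_j(s)\le s\lambda_n$ for all $j<n$, and that one of these bidders does not demand her largest bundle. As before, we can choose $j<n$ with the smallest top bid and with $d=\lambda_j\mathbf 1-h_j(s)\ne0$. Put
\[
y_k=\lambda_n-E+\min\{d_k,E\},\qquad P=s\lambda_n-s\,b\cdot h_j(s)\ge0 .
\]
For every $k$ we have $\lambda_n-h_{jk}(s)\le\min\{d_k,\lambda_n\}\le y_k$. We also have $s\min\{d_k,\lambda_n\}\le\beta\min\{d_k,E\}$, strictly so if $d_k>0$. Summing with weights $b_k$ gives $P\le s\,b\cdot y$ and $P<\beta\sum_kb_k\min\{d_k,E\}$.

Let bidder $n$ demand $\lambda_n\mathbf 1$ up to round $s$, bid $P$ on $y$ in that round, and drop out. Her bid on $y$, the headline demand of $j$, and the other top bids are jointly feasible and raise at least $\sum_{l\ne j}M_l(s)$. So round $s$ is closing. Her payoff is at least $\min\{(\beta-s)\lambda_n,\;\beta\,b\cdot y-P\}$, which exceeds her Vickrey payoff $\beta(\lambda_n-E)$. This contradiction shows that every $j<n$ demands $\lambda_j\mathbf 1$ in round $s$.

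\emph{Lemma~\ref{lem:loose}.} Apply the construction to good~1. For each other good, give the bidders fixed linear values with distinct slopes. This leaves the efficient allocation unique and only adds constants to $t_1$ and $t_n$. So $E\le\lambda_n$.

\emph{Lemma~\ref{lem:unequal}.} The proof applies word for word with $\rho<\alpha<\beta<1$, once each quantity $q$ is read as the bundle $q\mathbf 1$. So all caps equal some $\lambda\ge E$.

\emph{Lemma~\ref{lem:ceiling}.} Suppose that $b_kE>a_k\lambda$ for some $k$. Choose $\alpha>a_k/b_k$ and $\max\{\rho,\alpha\}<\beta<\gamma<1$ with $\beta E>\alpha\lambda$. Choose $z\in(0,b_kE)$ with $\beta(E-z)>\alpha(\lambda-z)$. Give bidder $n$ the marginal value $\gamma b_l$ for each good $l$, except that her last $z/b_k$ units of good $k$ have marginal value $\alpha b_k$. Give all others type $\beta$. Then $L=\alpha z+\beta(E-z)$, revenue is $(n-1)L$, and bidder $n$ pays $\beta(E-z)$ for a bundle whose ceiling in round $s$ is $s(\lambda-z)$. These are the quantities used in the proof of Lemma~\ref{lem:ceiling}, and the same contradiction follows. This proves (iii).
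\end{proof}

\singlespacing
\end{document}
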